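# McAfee's Rate for Combinatorial Exchanges with Arbitrary Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McAfee's double auction is truthful, prior-free and deficit-free, and it obtains a $1-1/k$ fraction of the optimal gain from trade. It requires one good and single-unit traders. We obtain the optimal rate $1-O(1/k)$ for any fixed number of goods and arbitrary valuations over bounded trades. Goods may be complements, a trader may both buy and sell, and no Walrasian equilibrium need exist. Here $k$ is a measure of market depth that equals McAfee's $k$ in his setting. For gross substitutes we give a polynomial-time mechanism with an explicit polynomial constant. For bounded monotone valuations with free disposal, we obtain additive loss $O(\log^2 n)$ in every market with $n$ traders.

## 1. Introduction

### 1.1 Model

There are $n$ traders and $G$ goods. A *bundle* is a vector in $X=\{-M,\dots,M\}^G$. Positive entries are bought and negative entries are sold. Trader $i$ has a private valuation $v_i:X\to\mathbb R\cup\{-\infty\}$ with $v_i(0)=0$, where $-\infty$ marks trades she cannot make. Her utility for bundle $x$ and payment $t$ is $v_i(x)-t$.

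A *buyer* has finite values exactly on $\{0,\dots,M\}^G$. A *seller* with endowment $E$ has finite values exactly on $\{x:-E\le x\le0\}$. In general a trader need be neither.

The gain from trade (GFT) of an allocation is $\sum_i v_i(x_i)$. For a set $S$ of traders, $\mathrm{OPT}(S)$ is the maximum GFT subject to $\sum_{i\in S}x_i=0$. Its fractional relaxation is
$$\mathrm{LP}(S)=\max\Big\{\sum_{i,x}\lambda_{ix}v_i(x):\ \lambda\ge0,\ \ \sum_x\lambda_{ix}\le1\ \ \forall i,\ \ \sum_{i,x}\lambda_{ix}x=0\Big\},$$
with variables for $i\in S$ and finite $v_i(x)$. We omit $S$ when it is the whole market.

A randomized mechanism is **admissible** if, for every outcome of its coins and every profile of reports:

- truthful reporting is a dominant strategy;
- truthful traders have nonnegative utility (individual rationality, IR);
- goods balance exactly, $\sum_i x_i=0$;
- there is no deficit, $\sum_i t_i\ge0$.

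These conditions imply $\mathrm{GFT}\ge0$. Our mechanisms use no prior, and expectations are over their coins.

### 1.2 Previous results

Full efficiency is impossible under these constraints [13]. For one good and single-unit traders, McAfee [11] obtains the ratio $1-1/k$, where $k$ is the number of efficient trades. His trade reduction method extends to many single-parameter settings [1, 8].

For multi-dimensional traders, the best worst-case rates I know of are due to Segal-Halevi, Hassidim and Aumann.

- **One good.** With decreasing marginal values, MUDA [14] obtains $1-O(M\sqrt{\ln k/k})$.
- **Several goods.** With gross substitutes, and with each seller restricted to one good, MIDA [15] obtains
$$1-18M^{2G+2}\,\frac{k_{\max}}{k_{\min}}\,\frac{\ln(10Gk_{\max})}{\sqrt{k_{\max}}}-o(1/k_{\max}).$$
Here $k_{\min}$ and $k_{\max}$ are the smallest and largest efficient volumes of a good. The factor $k_{\max}/k_{\min}$ can be replaced by $Gh$ if all marginal gains lie in $[1,h]$.

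The paper [15] shows that its random-halving method can fail even when $k_{\min}\to\infty$. It leaves three problems open: going beyond gross substitutes, letting both sides trade several goods, and removing the bounds on $k_{\max}/k_{\min}$ or $h$.

Other work restricts the market or weakens the guarantee. Chu [4] obtains asymptotic efficiency with bundle buyers and single-commodity sellers. Loertscher and Mezzetti [10] obtain it for one good under distributional conditions. The combinatorial mechanisms of [3, 5] approximate welfare by factors that do not tend to 1. With a known prior and Bayesian incentives, Bergemann, Cai, Wang, Wu and Xu [2] obtain the tight ratio $1/2$ for additive traders under downward-closed constraints, in markets of any size.

### 1.3 New results

Let $e_g$ be one unit of good $g$. A **recipe** for $g$ is a list of bundles $(a^1,\dots,a^m)$, split into an initial *buying part* that sums to $e_g$ and a remaining *selling part* that sums to $-e_g$.

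**Definition.** A set of traders has **$\ell$-depth at least $k$** if every good has a recipe of length $m\le\ell$ and real numbers $\beta_1,\dots,\beta_m$ with $\sum_j\beta_j\ge0$, such that for each $j$ at least $k$ of the traders have $v_i(a^j)\ge\beta_j$. A trader may count for several positions and goods.

Thus 2-depth $k$ says that each good has a price at which $k$ traders would buy one unit and $k$ would sell one. In McAfee's setting this is exactly his $k$. Longer recipes cover markets in which nobody wants a single unit.

**Theorem 1 (arbitrary valuations).** For all $G,M$ there is an admissible mechanism such that, for every $\ell$ and every market of $\ell$-depth at least $k$,
$$\mathbb E[\mathrm{GFT}]\ \ge\ \Big(1-\frac{C}{k}\Big)\mathrm{LP},\qquad C=(2GM)^{O(G\ell)}.$$
In particular, the same bound holds with $\mathrm{OPT}$ in place of $\mathrm{LP}$.

The constant does not depend on $n$, on the scale of values, or on the relative volumes of the goods. The depth condition is mild. For i.i.d. traders from any unknown distribution that permits trade, the theorem gives the ratio $1-O(1/n)$ (Corollary 10).

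**Theorem 2 (gross substitutes).** Consider buyers and sellers with gross-substitute valuations, all of whom may trade several goods. As in [15], each trader's side is public. There is a polynomial-time admissible mechanism with
$$\mathbb E[\mathrm{GFT}]\ \ge\ \Big(1-\frac{96\,G^2M^2}{k_{\min}}\Big)\mathrm{OPT}.$$

Theorems 1 and 2 answer the three problems of [15], and they improve the rate even for one good. For $G=M=2$, the bound in [15] becomes positive at a volume of about 750,000,000. The bound above becomes positive at 1,537.

**Theorem 3 (no depth assumption).** Consider buyers and sellers with nondecreasing valuations whose finite values lie in $[-1,1]$. Allow goods to be discarded, so that balance means $\sum_i x_i\le0$. There is an admissible mechanism with
$$\mathbb E[\mathrm{GFT}]\ \ge\ \mathrm{OPT}-O_{G,M}(\log^2n)$$
on every profile.

**Theorem 4 (lower bounds).** The following hold even if truthfulness, IR and the budget constraint are required only in expectation over the coins.

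(a) No mechanism guarantees a ratio above $1-\frac1{12k}$ on markets of 2-depth $k$, even for $G=M=1$.

(b) With complements, volume cannot replace depth. For $G=1$, $M=2$ and any $k$, no mechanism guarantees a ratio above $1/2$ on markets with $k_{\min}\ge k$.

### 1.4 Method

Prices learned from a sample suffer a square-root sampling error. We instead price each trader from the reports of all other traders in the main market. This leaves an imbalance of goods, which we prove is bounded by a constant at every profile. A constant-size reserve of traders, recruited in advance, absorbs it. Adding a fictitious dealer to the price computation ensures that the imbalance always has the sign that makes absorbing it weakly profitable.

Several ingredients have precedents. Pricing a trader from the others' reports appears in Kovalenkov [9]; see also [6]. The reserve uses trade-reduction thresholds [1, 11]. Section 5 uses a two-sided form of Chu's padding [4]. Lemma 8 uses a sign-preserving rounding of the kind in [7].

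## 2. Recruiting a reserve

A *contract* consists of a list of bundles $(a^1,\dots,a^m)$, an integer *quota* $q\ge1$ and a *target* $F\ge0$. A *role* is a contract together with a position $j$ in its list. The procedure takes a countable family of contracts, partitioned into *tasks*, and a probability distribution on roles.

Each trader independently draws a role and a uniform arrival time in $[0,1]$. All tasks start open. Traders are processed in order of arrival.

1. If the task containing her role is open, trader $i$ is *enrolled* and bids $v_i(a^j)$ for that role. Otherwise her report is not read.
2. The $q$ highest bidders so far for a role are its *holders*, with ties broken by index. Its *threshold* $\theta_j$ is the $(q+1)$st highest bid, or $-\infty$ if there is none.
3. As soon as a contract has $\sum_j\theta_j\ge F$, it is *signed* and its task closes.

Let $N$ be the set of traders who are never enrolled. The *record* consists of $N$, the signed contracts, and their holders and thresholds. The mechanism may later *call* a holder of a signed contract, who then receives $a^j$ and pays $\theta_j$. All other enrolled traders receive and pay nothing.

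**Lemma 5.** Fix the coins and the reports of everyone except $i$. Whether $i$ is enrolled does not depend on her report. If she is not enrolled, neither does the record. If she is enrolled, and calls depend only on the record and the reports of $N$, then truthful reporting is optimal and IR for her.

*Proof.* The first two claims are immediate. For the third, compare with the run in which she bids $+\infty$.

Suppose a bid $b$ makes her a holder of a signed contract. Bids only accumulate, so she has been a holder ever since she arrived. All holders and thresholds therefore evolve as in the $+\infty$ run, and her final threshold satisfies $\theta\le b$.

Conversely, suppose she holds a signed contract at threshold $\theta$ in the $+\infty$ run. Thresholds never decrease, so every bid above $\theta$ reproduces that run.

Hence she has at most one attainable outcome other than no trade, namely $(a^j,\theta)$. When it is attainable, truthful bidding obtains it if $v_i(a^j)>\theta$ and avoids it if $v_i(a^j)<\theta$. ∎

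Call a contract **$k$-supported** if there are numbers $\beta_j$ with $\sum_j\beta_j\ge F$, and sets $T_1,\dots,T_m$ of $k$ traders each, such that $v_i(a^j)\ge\beta_j$ for all $i\in T_j$.

**Lemma 6.** Suppose a task contains a $k$-supported contract each of whose roles has probability at least $1/R$, where $R\ge2$.

(a) A trader who draws any role in this task is enrolled with probability at most $mR(q+1)/k$.

(b) If $k\ge4Rq$, then with probability at least $1-10mR/k$ the task closes by time $1/2$ and every $T_j$ has at least $k/4$ members who arrive after time $1/2$.

*Proof.* The task is closed once, for every $j$, some $q+1$ members of $T_j$ have arrived with role $j$.

(a) We may assume $k\ge q+2$, since otherwise the bound is trivial. Run the procedure without trader $i$, and let $\tau$ be the closing time, or $1$ if the task never closes. She is enrolled with probability $\mathbb E\tau$.

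Let role $j$ have probability $\pi\ge1/R$, and take $k-1$ members of $T_j\setminus\{i\}$. Give each a number: her arrival time if she drew role $j$, and otherwise an independent uniform number in $[1,1/\pi]$. These numbers are independent and uniform on $[0,1/\pi]$. The $(q+1)$st smallest, $\tau_j$, has mean $(q+1)/(\pi k)$. The claim follows from $\tau\le\max_j\tau_j\le\sum_j\tau_j$.

(b) The number of members of $T_j$ who arrive with role $j$ by time $1/2$ is binomial with mean $\mu\ge k/(2R)\ge2q$. By Chebyshev's inequality, it is at most $q$ with probability at most $4/\mu\le8R/k$. Similarly, fewer than $k/4$ members arrive after time $1/2$ with probability at most $4/k$. Sum over $j$. ∎

## 3. From approximate clearing to exact balance

Fix a set $N$ of traders, a positive integer $K$ and a *reference price* $c\in\mathbb R^G$. Add a fictitious **dealer** $o$, with $v_o(x)=c\cdot x$ on integer vectors satisfying $\|x\|_\infty\le K$. An *agent* is a member of $N\cup\{o\}$. For each agent let
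$$u_i(p)=\max_x\,\big(v_i(x)-p\cdot x\big)\ \ge0,$$
and let the demand $D_i(p)$ be the set of maximizers. Put
$$\Phi(p)=\sum_{i\in N}u_i(p)+K\|p-c\|_1,\qquad \Phi^*=\min_p\Phi(p).$$
The last term of $\Phi$ is $u_o(p)$. By LP duality, $\Phi^*=\mathrm{LP}(N\cup\{o\})$, and $\sum_{i\in N}u_i(p)\ge\mathrm{LP}(N)$ for every $p$.

A **clearing rule** gives, for each $N$ and $c$, a deterministic, truthful and IR mechanism for $N$. Its imbalance $z=\sum_{i\in N}x_i$ need not vanish. At every profile, some minimizer $p^*$ of $\Phi$ must satisfy:

- **(C1)** $\|z\|_\infty\le2K$, and $(p^*_g-c_g)z_g\ge0$ for every good $g$.
- **(C2)** $t_i\ge p^*\cdot x_i$ for every $i\in N$.
- **(C3)** If $N$ has $\ell$-depth at least $k\ge4G\ell M$, then
$$\mathrm{Reg}:=\sum_{i\in N}\big[u_i(p^*)-v_i(x_i)+p^*\cdot x_i\big]\ \le\ \Gamma\,\Phi^*/k.$$

Here $\Gamma$ is a constant that may depend on $\ell$. We call each summand the trader's *regret*. Regrets are nonnegative.

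Two observations will help to verify these conditions. First,
$$\text{(C1) holds if }\ \|z+y\|_\infty\le K\ \text{ for some }y\in\operatorname{conv}D_o(p^*).\tag{1}$$
Indeed, $\|y\|_\infty\le K$. Moreover $p^*_g>c_g$ forces $y_g=-K$, and $p^*_g<c_g$ forces $y_g=K$.

Second, suppose $N$ has $\ell$-depth at least $k$, and the witnessing recipe for $g$ has parts of lengths $m_1$ and $m_2$. Then for all $p,p'$,
$$k(p'_g-p_g)\le m_1\Phi(p)+m_2\Phi(p').\tag{2}$$
To see this, note that $\Phi(p)\ge k(\beta_j-p\cdot a^j)$ for every $j$. Sum this over the buying part at $p$ and over the selling part at $p'$.

**The mechanism.**

1. Recruit with one task per good. Its contracts are recipes for that good, with quota $q=2K$ and target $0$. If some task never closes, there is no trade.
2. Let $c_g$ be the sum of the thresholds in the buying part of the signed recipe for $g$.
3. Run the clearing rule on $N$ with reference price $c$, and let $z$ be the imbalance.
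4. If $z_g<0$, call $|z_g|$ holders of each role in the buying part for $g$. If $z_g>0$, do the same in the selling part. Call holders in order of index.

**Proposition 7.** This mechanism is admissible. Suppose that all roles of recipes of length at most $\ell$ have probability at least $1/R$, and that the market has $\ell$-depth at least $k\ge\max(8RK,16G\ell M)$. Then each trader lies outside $N$ with probability at most $\rho=\ell R(2K+1)/k$, and
$$\mathbb E[\mathrm{GFT}]\ \ge\ \mathbb E[\mathrm{LP}(N)]-\frac{4\Gamma+10G\ell R}{k}\,\mathrm{LP}.$$

*Proof.* Truthfulness and IR follow from Lemma 5 and the same properties of the clearing rule.

The thresholds in the selling part for $g$ sum to at least $-c_g$. So the holders can jointly take any integer vector $y$ with $\|y\|_\infty\le2K$. When they do, their total value is at least their total payment, which is at least $c\cdot y$.

Step 4 uses $y=-z$, as (C1) permits, so goods balance. By (C1) and (C2), the traders in $N$ pay at least $p^*\cdot z\ge c\cdot z$. The holders pay at least $-c\cdot z$, so there is no deficit. Likewise,
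$$\mathrm{GFT}\ \ge\ \sum_{i\in N}v_i(x_i)-c\cdot z\ \ge\ \sum_{i\in N}\big(v_i(x_i)-p^*\cdot x_i\big)\ \ge\ \mathrm{LP}(N)-\mathrm{Reg}.$$
The holders can replicate every bundle of the dealer with at least the same value. Hence $\Phi^*\le\mathrm{LP}$.

Lemma 6(a) gives the bound $\rho$. By Lemma 6(b), except with probability $10G\ell R/k$, all tasks close by time $1/2$ and $N$ has $\ell$-depth at least $k/4$. In that case (C3) gives $\mathrm{Reg}\le4\Gamma\,\mathrm{LP}/k$. In the exceptional case, $\mathrm{GFT}\ge0\ge\mathrm{LP}(N)-\mathrm{LP}$. ∎

## 4. Arbitrary valuations

Define the constants
$$J=|X|,\quad \Omega=G!\,(2M)^G,\quad B=J^2+2MG\Omega(J^2+1),\quad A=J^2(B+1),\quad K=2MA.$$
Thus $K=(2GM)^{O(G)}$.

### 4.1 The rule

The convexified excess demand is
$$Z(p)=\sum_{i\in N\cup\{o\}}\operatorname{conv}D_i(p)=-\partial\Phi(p).$$
Let $Z_{-i}(p)$ be the same sum without trader $i$. Define
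$$P_i=\{p:\ Z_{-i}(p)\cap[-M,M]^G\ne\emptyset\},\qquad P=\{p:\ Z(p)\cap[-2M,2M]^G\neq\emptyset\}.$$
Fix a minimizer $p^*$ of $\Phi$. Since $0\in Z(p^*)$,
$$p^*\in P_i\subseteq P\qquad\text{for every }i\in N.\tag{3}$$
These sets are closed, because $\partial\Phi$ has a closed graph, as does its analogue without $i$. They are bounded, because for $p\in P$ the subgradient inequality gives
$$\Phi(c)\ge\Phi(p)-2M\|p-c\|_1\ge(K-2M)\|p-c\|_1.\tag{4}$$

Offer trader $i$ each bundle $x$ at its **worst price** in $P_i$,
$$\pi_i(x)=\max_{p\in P_i}p\cdot x.$$
She receives a bundle maximizing $v_i(x)-\pi_i(x)$, with ties broken in a fixed order, and pays its price. Her menu does not depend on her report, and $\pi_i(0)=0$. So the rule is truthful and IR, and (3) gives (C2).

### 4.2 Only constantly many traders are affected

Call a profile *generic* if, for each pair $x\ne y$, the differences $v_i(x)-v_i(y)$ are distinct across the traders for whom both values are finite. At any given price, at most $J^2/2$ traders in a generic profile have more than one demanded bundle.

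Call a trader *stable* if $D_i(p)$ is the same singleton for all $p\in P$.

**Lemma 8.** In a generic profile, at most $A$ traders are unstable.

*Proof.* **Step 1: one price.** Fix $p\in P$ and let $\delta=p-p^*$. Say that $p$ *moves* trader $i$ unless $D_i(p)$ and $D_i(p^*)$ are the same singleton. We show that $p$ moves at most $B$ traders.

There is an integer vector $w$ with $\|w\|_\infty\le\Omega$ such that
$$\operatorname{sign}(w\cdot d)=\operatorname{sign}(\delta\cdot d)\quad\text{for all }d\in\mathbb Z^G\text{ with }\|d\|_\infty\le2M.$$
To find it, consider the constraints $w\cdot d\ge1$ when $\delta\cdot d>0$, and $w\cdot d=0$ when $\delta\cdot d=0$. A multiple of $\delta$ satisfies them. Their normals span $\mathbb R^G$, so the polyhedron has a vertex. Multiply this vertex by the absolute determinant of a defining $G\times G$ system. By Cramer's rule the result is integral and has the stated bound.

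For every agent choose $y_i\in\operatorname{conv}D_i(p^*)$ and $y_i'\in\operatorname{conv}D_i(p)$, so that $\sum_i y_i=0$ and $\|\sum_i y'_i\|_\infty\le2M$. With $d_i=y_i-y_i'$,
$$\sum_i w\cdot d_i\le2MG\Omega.$$
There are three kinds of terms.

- At most $J^2$ traders have a tie at $p$ or $p^*$. Each contributes at least $-2MG\Omega$.
- The dealer's demand for each good is nonincreasing in that good's price and independent of other prices. Since $w_g$ has the sign of $\delta_g$, the dealer contributes at least $0$.
- Every other trader has unique demands at both prices. If she is not moved, then $d_i=0$. If she is moved, adding her two strict preference inequalities gives $\delta\cdot d_i>0$, so $w\cdot d_i\ge1$.

Hence at most $J^2+2MG\Omega(J^2+1)=B$ traders are moved.

**Step 2: all prices together.** At most $J^2$ traders have a tie at $p^*$. Every other unstable trader has $D_i(p^*)=\{x\}$, and $y\in D_i(p)$ for some $y\ne x$ and some $p\in P$. Assign her to the class $(x,y)$.

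In a nonempty class, take the trader $i$ with the largest $v_i(x)-v_i(y)$, and let $p$ be her witnessing price. Every member $j$ of the class satisfies
$$v_j(x)-v_j(y)\le v_i(x)-v_i(y)\le p\cdot(x-y).$$
So this single price moves the whole class, which therefore has at most $B$ members. There are at most $J^2$ classes. ∎

**Proposition 9.** With a suitable extension to nongeneric profiles, this is a clearing rule with $\Gamma=KG\ell$, for every $\ell$. At most $A$ traders have nonzero regret.

*Proof.* First take a generic profile. Let trader $i$ be stable with demand $x$, and let $p\in P_i$ attain $\pi_i(x)$. For $y\ne x$,
$$v_i(x)-\pi_i(x)=v_i(x)-p\cdot x>v_i(y)-p\cdot y\ge v_i(y)-\pi_i(y).$$
So she receives $x$ and has no regret.

Write $0=\sum_i y_i$ with $y_i\in\operatorname{conv}D_i(p^*)$. Only unstable traders can have $x_i\ne y_i$. Hence $\|z+y_o\|_\infty\le2MA=K$, and (1) gives (C1).

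Let $\Delta$ be the $\ell_1$-diameter of $P$. For any trader and any $x\in D_i(p^*)$,
$$v_i(x_i)-p^*\cdot x_i\ \ge\ v_i(x_i)-\pi_i(x_i)\ \ge\ v_i(x)-\pi_i(x)\ \ge\ u_i(p^*)-M\Delta.$$
Thus $\mathrm{Reg}\le AM\Delta=K\Delta/2$.

The subgradient inequality gives $\Phi\le\Phi^*+2M\Delta$ on $P$. Apply (2) to two points realizing the diameter, in the appropriate order for each good, and sum over goods:
$$k\Delta\le G\ell(\Phi^*+2M\Delta).$$
For $k\ge4G\ell M$ this gives $\Delta\le2G\ell\Phi^*/k$, which proves (C3).

To handle all profiles, fix an injective $\omega:X\to\mathbb R_{\ge0}$ with $\omega(0)=0$, and let $v_i^\varepsilon=v_i+\varepsilon\,i\,\omega$. This profile is generic for all small $\varepsilon>0$, and its depth is no smaller. Its outcome is a semialgebraic function of $\varepsilon$, and its payments are bounded by (4). So as $\varepsilon\downarrow0$ the bundles become constant and the payments converge. Define the outcome at $v$ to be this limit.

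Truthfulness and IR are weak inequalities, so they pass to the limit. Take a subsequence along which the minimizers converge and the set of stable traders is constant. The limiting price minimizes $\Phi$, and (C1)–(C3) and the bound on the number of traders with regret pass to the limit too. ∎

### 4.3 Proof of Theorem 1

Use all recipes as contracts. Give total probability $2^{1-m}$ to the roles of recipes of length $m\ge2$, uniformly among them. We may then take $R=2^\ell\ell^2J^\ell$ in Proposition 7.

It remains to bound $\mathbb E[\mathrm{LP}(N)]$. An optimal solution $\lambda$ lies in the cone $\{\lambda\ge0:\sum\lambda_{ix}x=0\}$. So it is a sum of vectors on extreme rays of this cone, each with at most $G+1$ nonzero coordinates. Deleting summands preserves feasibility, so by optimality every summand has nonnegative value. Keep the summands whose traders all lie in $N$. A union bound gives
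$$\mathbb E[\mathrm{LP}(N)]\ge\big(1-(G+1)\rho\big)\mathrm{LP}.\tag{5}$$
Propositions 7 and 9 now give the theorem. Values of $k$ below the threshold of Proposition 7 are covered by enlarging $C$, since $\mathrm{GFT}\ge0$. ∎

**Corollary 10.** Draw $n$ valuations independently from a fixed distribution. Suppose that each of the values $v(\pm e_g)$ is finite with positive probability, and that some finite number of draws has $\mathrm{OPT}>0$ with positive probability. Then, except with probability exponentially small in $n$, the profile satisfies $\mathbb E[\mathrm{GFT}]\ge(1-O(1/n))\mathrm{OPT}$. The constants depend on the distribution, but the mechanism does not.

*Proof.* By countability, there are bundles $b^j$ with sum zero and rationals $\beta_j$ with positive sum such that each event $v(b^j)\ge\beta_j$ has positive probability. For some $L$, each event $v(\pm e_g)\ge-L$ also has positive probability.

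Start with the recipe $(e_g,-e_g)$. Add enough copies of the list $(b^j)$ to its buying part that the bounds $\beta_j$ offset $-2L$. Except with exponentially small probability, a constant fraction of the traders qualifies for each position. So the $\ell$-depth is linear in $n$ for a fixed $\ell$, and Theorem 1 applies. ∎

## 5. Gross substitutes

As in [15], gross substitutability treats units as separate items. It is equivalent to $M^\natural$-concavity (see [16]), which is the following *exchange axiom*. Put $e_0=0$. If $f(x)$ and $f(y)$ are finite and $x_g>y_g$, then for some $h$ with $h=0$ or $x_h<y_h$,
$$f(x)+f(y)\le f(x-e_g+e_h)+f(y+e_g-e_h).$$

We use these standard facts for functions with finite domains [12].

- The sup-convolution of $M^\natural$-concave functions is $M^\natural$-concave. Its values and optimal allocations are computable in polynomial time from value queries.
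- An $M^\natural$-concave function has a supergradient at every point of its domain. In particular, Walrasian prices exist and $\mathrm{LP}=\mathrm{OPT}$.
- On any box in its domain, such a function has *diminishing returns*: $f(a+x)-f(a)\ge f(b+x)-f(b)$ for $a\le b$ and $x\ge0$.

### 5.1 Two VCG auctions

Let $K=2GM$ and
$$W(r)=\max\Big\{\sum_{i\in N\cup\{o\}}v_i(x_i):\ \sum_i x_i=r\Big\}.$$
Define $W_{-i}$ in the same way without trader $i$. Both functions are $M^\natural$-concave. Because of the dealer, both are finite on the integer points of $[-K,K]^G$.

Let $x(r)$ be the lexicographically largest optimal allocation. Put $r^\pm=\pm(M,\dots,M)$.

**Rule.** Use $r=r^-$ for buyers and $r=r^+$ for sellers. Trader $i$ receives $x_i=x_i(r)$ and pays $t_i=W_{-i}(r)-W_{-i}(r-x_i)$.

Each trader faces a VCG mechanism, so the rule is truthful. Her utility is $W(r)-W_{-i}(r)\ge0$.

We need the following form of the familiar augmenting-path property.

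**Lemma 11.** Let $r$ and $r+e_a$ lie in the domain of $W$. In passing from $x(r)$ to $x(r+e_a)$, the total amount of any good held by any set of agents changes by at most one.

*Proof.* Add small linear terms to the valuations so that $x(r)$ is the unique optimum for every feasible $r$. This preserves the exchange axiom.

We construct allocations $y^t,\hat y^t$ and indices $g_t\in\{0,\dots,G\}$, starting from $y^0=x(r)$, $\hat y^0=x(r+e_a)$ and $g_0=a$. We maintain that:

- $y^t$ sums to $r+e_a-e_{g_t}$, and $\hat y^t$ sums to $r+e_{g_t}$;
- their values add up to at least $W(r)+W(r+e_a)$.

Stop when $g_t=0$ or $g_t$ repeats an earlier index. Otherwise pick an agent $i_t$ who has more of $g_t$ in $\hat y^t$ than in $y^t$, with $i_t\ne i_{t-1}$ if $t\ge1$. The exchange axiom for her two bundles gives an index $g_{t+1}$. Transfer $e_{g_t}-e_{g_{t+1}}$ from her bundle in $\hat y^t$ to her bundle in $y^t$. This preserves both invariants.

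Such an agent exists. For $t=0$, compare the sums. For $t\ge1$, the allocations $y^{t-1}$ and $\hat y^{t-1}$ contain equal totals of $g_t$, because $g_t\notin\{a,g_{t-1}\}$. Agent $i_{t-1}$ had less of it in $\hat y^{t-1}$. So another agent had more, and her bundles have not changed.

Every $y^t$ is optimal for its sum, because
$$W(r+e_g)+W(r+e_a-e_g)\le W(r)+W(r+e_a).$$
This inequality is trivial for $g\in\{0,a\}$, and otherwise it is the exchange axiom for $W$.

Suppose we stop with $g_t=g_s$ for some $s<t$. Uniqueness gives $y^t=y^s$. But $t\ge s+2$, and between these times the good $g_{s+1}$ is touched only twice: it is taken from $i_s$ and given to $i_{s+1}\ne i_s$. This is a contradiction.

So we stop with $g_t=0$ and $y^t=x(r+e_a)$. The goods $g_0,\dots,g_{t-1}$ are distinct, so each good is added at most once and removed at most once. ∎

**Proposition 12.** This is a clearing rule for $\ell=2$, with $\Gamma=4GM$.

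*Proof.* If $p$ is a supergradient of $W$ at $r$, then $W(r)-p\cdot r=\Phi(p)$, and every agent demands her bundle in $x(r)$ at $p$. Let $p^*$ be a supergradient at $0$, and let $x^*=x(0)$. Then $\Phi(p^*)=W(0)=\Phi^*$.

**(C1).** Each of $r^\pm$ is $GM$ unit steps from $0$. Apply Lemma 11 to the buyers and to the sellers. Since $\sum_{i\in N}x_i^*=-x_o^*$, we get $\|z+x^*_o\|_\infty\le2GM=K$. Now use (1).

**(C2).** A buyer has $x_i\ge0$ and $r^-\le-x_i^*$. A seller has $x_i\le0$ and $r^+\ge-x_i^*$. In both cases,
$$t_i\ \ge\ W_{-i}(-x_i^*)-W_{-i}(-x_i^*-x_i)\ \ge\ p^*\cdot x_i.$$
The first inequality is diminishing returns on $[-2M,2M]^G$. The second holds because $p^*$ is a supergradient of $W_{-i}$ at $-x_i^*$.

**(C3).** The total regret of all agents in $x(r)$, measured at $p^*$, is $W(0)-W(r)+p^*\cdot r$. Therefore
$$0\le\mathrm{Reg}\le2W(0)-W(r^-)-W(r^+).$$
Let $p^\pm$ be supergradients at $r^\pm$, and put $\Delta=\sum_g(p^-_g-p^+_g)$. The supergradient inequalities bound the right side above by $M\Delta$. Also,
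$$\Phi(p^-)+\Phi(p^+)=W(r^-)+W(r^+)+M\Delta\le2\Phi^*+M\Delta.$$
Summing (2) over goods gives $k\Delta\le G(2\Phi^*+M\Delta)$. For $k\ge2GM$ this yields $\Delta\le4G\Phi^*/k$. ∎

### 5.2 Proof of Theorem 2

Fix an optimal allocation of the whole market and Walrasian prices $p$. By diminishing returns, a buyer who buys $g$ has $v_i(e_g)\ge p_g$, and a seller who sells $g$ has $v_i(-e_g)\ge-p_g$. So the market has 2-depth $k\ge k_{\min}/M$. We may assume $k\ge96G^2M$, since otherwise the theorem is trivial.

Use only the recipes $(e_g,-e_g)$, with uniform roles. Proposition 7 applies with $R=2G$ and $\rho\le20G^2M/k$.

To bound the cost of enrollment, we use the virtual traders of [15]. Order the units that each trader buys or sells, and weight each unit by its marginal surplus at $p$. By diminishing returns, the weights are nonnegative, and any subset of her units gives her a surplus of at least its total weight. All weights together sum to $\mathrm{OPT}$.

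Match the bought and sold units of each good, and keep a pair when both of its traders lie in $N$. This shows that $\mathbb E[\mathrm{OPT}(N)]\ge(1-2\rho)\mathrm{OPT}$. By Propositions 7 and 12, the relative loss is at most
$$\frac{40G^2M+16GM+40G^2}{k}\le\frac{96G^2M}{k}\le\frac{96G^2M^2}{k_{\min}}.$$
The mechanism needs only sorting and $O(n)$ evaluations of sup-convolutions. ∎

## 6. Proof of Theorem 3

We use the clearing rule of Section 4 with $c=(2,\dots,2)$, and recruit money instead of goods. All implicit constants depend only on $G$ and $M$.

**The clearing rule needs only a constant subsidy.** We claim that $0\le p^*_g\le2$ for every $g$.

- Raising a negative coordinate to $0$ does not increase any buyer's $u_i$. By monotonicity it leaves every seller's $u_i$ unchanged. It strictly decreases $u_o$.
- Given nonnegative prices, lowering a coordinate from above $2$ to $2$ leaves every buyer's $u_i$ unchanged. It does not increase any seller's $u_i$, and it strictly decreases $u_o$.

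Either change would contradict the minimality of $\Phi(p^*)$, which proves the claim.

If $p_g^*<2$, then $z_g\le0$ by (C1). If $p^*_g=2$, then no buyer receives $g$, by (C2) and IR. So $z\le0$, and the excess goods can be discarded. Total payments are at least $p^*\cdot z\ge c\cdot z\ge-4GK$.

By (C2) and IR, each trader's regret is at most $u_i(p^*)\le2GM$. At most $A$ traders have any regret. Therefore
$$\sum_{i\in N}v_i(x_i)=\sum_{i\in N}u_i(p^*)-\mathrm{Reg}+p^*\cdot z\ \ge\ \mathrm{OPT}(N)-O(1).\tag{6}$$

**Raising the subsidy.** A *deal type* is a minimal nonempty multiset of nonzero bundles with sum zero. By Dickson's lemma there are finitely many deal types.

Recruit with a single task. It has one contract for each deal type and each quota $q\in\{1,2,4,\dots\}$ with $q\le n$, and the target of this contract is $4GK/q$. Roles are uniform, so $R=O(\log n)$.

If no contract is signed, there is no trade. Otherwise call all holders of the signed contract, and run the clearing rule on $N$. The holders' bundles sum to zero, and they pay at least $4GK$ in total. Their total value is at least this payment. With Lemma 5, this proves admissibility.

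**The cost of raising it.** Assume $\mathrm{OPT}>0$. The nonzero bundles of an optimal allocation split into disjoint deals, each with gain between $0$ and $O(1)$. Some deal type, of size $m$, carries a constant fraction of $\mathrm{OPT}$.

Sort the gains of the deals of this type as $\gamma_1\ge\gamma_2\ge\cdots$. Since $\sum_s\gamma_s\le(1+\ln n)\max_s s\gamma_s$, there is an $s$ with $\mathrm{OPT}=O(s\gamma_s\log n)$.

Let $k=\lceil s/m\rceil$. For each of the $m$ positions, mark the $k-1$ deals among the first $s$ that have the highest values in that position. Since $m(k-1)<s$, some deal is unmarked. Its values $\beta_1,\dots,\beta_m$ sum to at least $\gamma_s$, and for each position $j$ at least $k$ traders have value at least $\beta_j$.

Let $q\ge1$ be the least power of two with $q\gamma_s\ge4GK$. Then $q+1=O(1/\gamma_s)$, so
$$\eta:=\frac{mR(q+1)}k=O\Big(\frac{\log^2n}{\mathrm{OPT}}\Big).$$
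If $\eta\ge1/4$, then $\mathrm{OPT}=O(\log^2n)$ and there is nothing to prove.

Otherwise $k\ge4Rq$. In particular $q\le n$, so this contract is in the family, and it is $k$-supported. By Lemma 6, each trader is enrolled with probability at most $\eta$, and recruiting fails with probability at most $10\eta$. Each optimal deal lies wholly in $N$ with probability $1-O(\eta)$. By (6), the expected loss is $O(\eta\,\mathrm{OPT})+O(1)=O(\log^2n)$. ∎

## 7. Proof of Theorem 4

With no expected deficit, the traders' expected utilities sum to at most the expected GFT.

**(a)** Take $k$ buyers of value $1$ and $k$ sellers of cost $0$. Some trader has expected utility at most $1/2$. Change her value to $1/4$ if she is a buyer, or her cost to $3/4$ if she is a seller. Let $a$ be her probability of trade in the new profile.

By IR in the new profile, her original type could obtain at least $3a/4$ by making this report. Hence $a\le2/3$. The new market has depth $k$ and optimum $k-3/4$. With probability at least $1/3$, the GFT is at most $k-1$. The expected loss is therefore at least $1/12$.

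**(b)** Take the following traders, where $b,s\in[0,1]$:

- $k$ sellers who own two units and have cost $4$ for giving up one or both;
- $k$ buyers who value one unit at $0$ and two units at $4+\varepsilon$;
- a special seller who owns one unit, with cost $2+s$;
- a special buyer who values one or two units at $2+b$.

The efficient volume is at least $2k$. Write the GFT as the sum of surpluses at price $2$. An ordinary trader who trades exactly one unit has surplus $-2$.

At $(b,s)=(b,0)$, the optimum is at least $b$, and the GFT is at most $k\varepsilon+b\cdot\mathbf 1[\text{the special buyer trades}]$.

At $(b,s)=(1,s)$, the optimum is at least $1-s$, and the GFT is at most $k\varepsilon+(1-s)\cdot\mathbf 1[\text{the special seller trades}]$. Here we use parity: if the special buyer gets one unit and the special seller does not trade, then some ordinary trader trades one unit.

So a ratio of $\alpha$ forces trade probabilities of at least $\alpha-k\varepsilon/b$ and $\alpha-k\varepsilon/(1-s)$, respectively. By the envelope formula and IR, each special trader has expected utility at least $\int_0^1(\alpha-k\varepsilon/y)^+\,dy$ at $(1,0)$. The two utilities sum to at most $1+k\varepsilon$. Letting $\varepsilon\to0$ gives $2\alpha\le1$. ∎

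## 8. Remarks

**Strong budget balance.** Like McAfee's mechanism, ours may run a surplus. It can be removed by a standard device (see [5]): exclude one uniformly random trader in advance and give her the surplus. The depth falls by at most one. Since $n\ge k$, inequality (5) shows that the expected benchmark falls by a fraction of at most $(G+1)/k$. So Theorems 1 and 2 also hold, with larger constants, when payments must sum to exactly zero. MIDA achieves this without such a lottery.

**What remains open.** The dependence on $k$ in Theorems 1 and 2 is optimal, but the constant in Theorem 1 is exponential in $G$. I do not know whether it can be made polynomial, or whether the loss in Theorem 3 can be made constant. Markets that contain a thin good and have no bound on values are covered by none of our theorems. In that regime the $h$-dependent bound of [15] is incomparable with ours.
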